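\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{SATZ}{Theorem}[section]
\newtheorem{LEMMA}[SATZ]{Lemma}
\newtheorem{DEF}[SATZ]{Definition}
\newtheorem{PROP}[SATZ]{Proposition}
\newtheorem{KOR}[SATZ]{Corollary}
\newtheorem*{MAIN}{Main Theorem}
\newtheoremstyle{bare}{}{}{\normalfont}{}{\bfseries}{}{.5em}{\thmnumber{#2}.}
\theoremstyle{bare}
\newtheorem{PAR}[SATZ]{}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dn}{\mathbin{\downarrow}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
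\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cor}{\mathrm{cor}}
\newcommand{\hcor}{\mathrm{hcor}}
\newcommand{\cart}{\mathrm{cart}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Dia}{Dia}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\hocolim}{hocolim}

\title{Derivator Six-Functor-Formalisms on Higher Stacks\\ via Kan Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

H\"ormann proved that a local derivator six-functor-formalism on a site extends to higher geometric stacks. This article gives a shorter proof, under slightly weaker hypotheses. A fibered derivator is first evaluated on diagrams whose shape is an $\infty$-category. It can then be Kan extended along a functor between bases, and the passage from $(k-1)$-geometric to $k$-geometric stacks is a right Kan extension followed by a left one. The construction involves no choice of atlases, and the derivator is not assumed to come from an $\infty$-category.

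\tableofcontents

\section{Introduction}

Let $\cS$ be a small category with finite limits and a Grothendieck pre-topology. A {\em derivator six-functor-formalism} \cite{Hor16} is a fibered multiderivator $\DD\to\SSS^{\cor}$. It provides a category $\DD(I)_X$ of coherent diagrams over each $I$-shaped diagram $X$ of correspondences in $\cS$, and the six operations between these categories. If the tensor product is omitted one speaks of a {\em $*,!$-formalism}. H\"ormann \cite{Hor22} extended such formalisms to the higher geometric stacks of To\"en--Vezzosi. The purpose of this article is to give a simpler proof of his theorem.

The hypotheses concern a covering $\{f_a\}$, a member $f$ of it, and an arbitrary Cartesian square
\begin{equation}\label{square}
\vcenter{\xymatrix{ U' \ar[r]^F \ar[d]_G & Y \ar[d]^g \\ U \ar[r]_f & X. }}
\end{equation}
\begin{itemize}
\item[(H1)] $f^!$ commutes with homotopy colimits.
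\item[(H2)] The exchange $G_!F^!\to f^!g_!$ is invertible.
\item[(H3)] The $f_a^!$ are jointly conservative.
\item[(C1)] $f^*$ commutes with homotopy limits.
\item[(C2)] The exchange $f^*g_*\to G_*F^*$ is invertible.
\item[(C3)] The $f_a^*$ are jointly conservative.
\item[(CH$_1$)] The exchange $G^*f^!\to F^!g^*$ is invertible.
\end{itemize}
A formalism that is {\em local} in the sense of \cite{Hor22} has these properties. The other requirements made there will not be needed, namely a left adjoint of $f^*$ on diagrams, the exchange $F^*g^!\to G^!f^*$, and the exchanges involving the tensor product. The following statement thus contains \cite[Main Theorem 12.3]{Hor22}. Its terms are recalled in \ref{stacks}, \ref{base} and \ref{naive}.

\begin{MAIN}
Assume that the site $\cS$ is geometric. Let $\DD\to\SSS^{\cor}$ be an infinite (symmetric) fibered (multi)derivator with domain $\mathrm{Cat}$ and stable, well-generated fibers, satisfying {\em (H1--H3), (C1--C3)} and {\em (CH$_1$)}. Then there is an infinite (symmetric) fibered (multi)derivator
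\[ \DD^{(\infty)}\to\SSS^{\hcor,(\infty)} \]
on correspondences of higher geometric stacks, again with domain $\mathrm{Cat}$ and stable, well-generated fibers, such that:
\begin{enumerate}
\item its restrictions to $\mathbb{M}^{(\infty)}$ and $(\mathbb{M}^{(\infty)})^{\op}$ are equivalent to the naive extensions $\DD^{!,h}$ and $\DD^{*,h}$;
\item its restriction to $\SSS^{\cor}$ is equivalent to $\DD$, and its restriction to $\SSS^{\amalg,\cor}$ is equivalent to the extension $\DD^{\amalg}$ of $\DD$ to formal coproducts.
\end{enumerate}
\end{MAIN}

For example, the formalisms of Morel--Voevodsky--Ayoub satisfy the hypotheses \cite[Sections 6 and 13]{Hor22}.

\medskip
{\em Idea of the proof:}
\medskip

The difficulty is coherence. In \cite{Hor22} each diagram of correspondences is equipped with a coherent atlas and resolved by a bisimplicial diagram over a fourfold twisted arrow category. A push-forward is a composite of four functors. These have to be commuted with each other over trees, and the atlases have to be localized away. The outcome is defined on locally finite directed diagrams and is enlarged afterwards.

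We use comma categories instead. Given a functor of bases $\cB\to\cB'$ and a diagram $X\colon I\to\cB'$, consider the objects over $\cB\dn X$ that are Cartesian along the fibers of $\cB\dn X\to I$. They form a fibered multiderivator over $\cB'$, the {\em left Kan extension}. Its coherence comes from the functoriality of comma categories, and no locality is involved. There is a dual right Kan extension. The theorem is proved by applying the two in turn:
\[ \Cor(\St_{k-1})\xrightarrow{\ \text{right}\ }\Cor(\St_k,\ (k-1)\text{-representable})\xrightarrow{\ \text{left}\ }\Cor(\St_k). \]
Atlases serve only to show that the second extension does not change the values already defined. This is checked for one stack at a time and does not involve the tensor product. The obstacle to this plan is that $\cB\dn X$ is an $\infty$-category, whereas a derivator accepts only ordinary shapes. It is removed by Proposition~\ref{shapes}.

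\medskip
{\em Earlier work:}
\medskip

For formalisms with values in $\infty$-categories, extension to stacks goes back to Liu--Zheng \cite{LZ}. It was simplified by Mann \cite[A.5]{Man} and Heyer--Mann \cite[3.4]{HM}; see also \cite{Sch,Cho,Kha}. The use of right and left Kan extensions between categories of correspondences is taken from this work, and a similar induction occurs in \cite{Har}. These results require an $\infty$-categorical enhancement, which the hypotheses above are not known to provide, and they are not used here. The contribution of this article is to carry out the two Kan extensions inside the theory of fibered multiderivators.

Lemma~\ref{deloc} is a fibered version of Joyal's delocalization theorem \cite{Ste}. Arlin \cite{Arl} applied that theorem to pre-derivators, and H\"ormann \cite{Hor20} enlarged the domain of a fibered derivator by a related method. The results of Section~\ref{SECDESC} are, for ordinary shapes, essentially H\"ormann's \cite{Hor15,Hor21}; we prove them in the form we need. The treatment of the tensor product in Proposition~\ref{left} follows Day's reflection theorem \cite{Day}. Definition~\ref{smooth} is a weak form of cohomological smoothness \cite{Sch}, close to the conditions studied in \cite[Section 8]{Hor22}.

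\section{Preliminaries and Notation}

\begin{PAR}
An $\infty$-category is a quasi-category \cite{HTT}, and categories are identified with their nerves. Comma categories are written $u\dn v$, and slices $K/k$. A functor $u\colon K'\to K$ is {\bf cofinal} if all $k\dn u$ are weakly contractible; {\bf coinitial} is the dual notion. Right adjoints are cofinal. We use freely that exchange morphisms are compatible with pasting.
\end{PAR}

Two general results will be quoted.

\begin{SATZ}[{\cite[Corollary 3.7]{Cis}}]\label{lc}
Let $\mathbb{E}$ be a derivator and $J$ a weakly contractible category. Then $\mathbb{E}(\cdot)\to\mathbb{E}(J)$ is an equivalence onto the locally constant objects, i.e.\ those inverting all arrows of $J$. In particular, for such an object all maps $\holim\cE\to\cE_j\to\hocolim\cE$ are invertible.
\end{SATZ}

\begin{SATZ}[{\cite{Nee}, \cite[Theorems 5.1.1, 7.2.1, 7.4.1]{Kra}}]\label{wg}
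Let $\mathcal{T}$ be a well-generated triangulated category. An exact, coproduct preserving functor out of $\mathcal{T}$ has a right adjoint. If its target is well-generated, so is its kernel. The right orthogonal of a set of objects closed under shifts is reflective and well-generated.
\end{SATZ}

\begin{PAR}\label{cor}
Let $\cC$ be an $\infty$-category with finite limits. Let $E$ be a class of morphisms that contains the equivalences and is stable under composition and base change, and let $\cC_E\subset\cC$ be the corresponding subcategory. We write $\Cor(\cC,E)$ for the $\infty$-category of correspondences $X\leftarrow A\to Y$ with right leg in $E$, and omit $E$ if it consists of all morphisms. It is symmetric monoidal under the product of $\cC$, and it receives functors from $\cC_E$ and $\cC^{\op}$. A functor $I\to\Cor(\cC)$ is the same as an {\em admissible} functor from the twisted arrow category of $I$ to $\cC$: squares that vary the source of an arrow in one direction and its target in the other become Cartesian. See \cite{Bar,HHLN}.
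\end{PAR}

\begin{PAR}\label{stacks}
Let $\Sh(\cS)$ be the localization of pre-sheaves of spaces at the sieves generated by coverings. Put $\St_{-1}=\cS$, and let $\St_0\subset\Sh(\cS)$ consist of the coproducts of representables. The site is {\bf geometric} if it is subcanonical and $U\times_XV\in\cS$ for $U,V\in\cS$ over $X\in\St_0$. Let $C$ be the class of morphisms equivalent to some $\coprod_xU_x\to\coprod_yV_y$ in which each $\{U_x\to V_y\}_{x\mapsto y}$ is a covering in $\cS$.

For $k\ge0$ a morphism is {\bf $k$-representable} if its base changes to objects of $\St_0$ have source in $\St_k$. It is in $0$-$C$ if these base changes are in $C$. For $k\ge1$ one defines recursively:
\begin{itemize}
\item A {\bf $k$-atlas} is a morphism in $(k-1)$-$C$ with source in $\St_0$.
\item A sheaf is in $\St_k$ if it has a $k$-atlas and a $(k-1)$-representable diagonal.
\item A $k$-representable $X\to Y$ is in $k$-$C$ if for every $V\in\St_0$ over $Y$ there is a $k$-atlas $U\to X\times_YV$ with $U\to V$ in $C$.
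\end{itemize}
We use the standard properties of these notions \cite[Proposition 1.3.3.3]{TV}. The classes of morphisms are stable under composition and base change and increase with $k$, the class $0$-$C$ contains $C$, and $\St_k$ is closed under finite limits. Hence the source of a $k$-representable morphism with target in $\St_k$ is in $\St_k$. Applying this to a base change of the diagonal, or using geometricity if $k=0$, we get
\begin{equation}\label{diag}
U\times_XV\in\St_{k-1}\qquad\text{for } U,V\in\St_{k-1}\text{ over }X\in\St_k.
\end{equation}
\end{PAR}

\section{Fibered multiderivators over $\infty$-categorical bases}

There are three variants of everything that follows: with 1-ary morphisms only, with multimorphisms, and with symmetric multimorphisms. The base $\cB$ is accordingly an arbitrary, a monoidal, or a symmetric monoidal $\infty$-category. No construction uses the order of the variables, so we treat the variants together.

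\begin{PAR}
Let $\Dia(\cB)$ be the following (weak) 2-multicategory. Its objects are pairs $(I,X)$ of a small category $I$ and a functor $X\colon I\to\cB$. A morphism
\[ \varphi=(\alpha,f)\colon (I_1,X_1),\dots,(I_n,X_n)\to(J,Y),\qquad n\geq 0, \]
consists of functors $\alpha_r\colon J\to I_r$ and a morphism $f\colon\bigotimes_r\alpha_r^*X_r\to Y$ in $\Fun(J,\cB)$. A 2-morphism $(\alpha,f)\Rightarrow(\alpha',f')$ consists of transformations $\mu_r\colon\alpha_r\Rightarrow\alpha'_r$ and a homotopy $f\simeq f'\circ\bigotimes_rX_r(\mu_r)$, taken together up to homotopy.

For a pseudo-functor $D\colon\Dia(\cB)\to\mathcal{CAT}$ we write $\varphi_\bullet=f_\bullet(\alpha_1^*-,\dots,\alpha_n^*-)$ for the image of $\varphi$. The projections of $\prod I_r$, with $f=\id$, give the external product $\boxtimes$. We abbreviate $D(\cdot,X)$ to $D(X)$, and $D(I,X)$ to $D(I)$ when $X$ is understood.
\end{PAR}

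\begin{DEF}
Such a pseudo-functor is a {\bf system} over $\cB$ if:
\begin{itemize}
\item[(D1)] It takes coproducts of shapes to products, and evaluations at objects are jointly conservative.
\item[(D2)] Each $\alpha^*\colon D(J,X)\to D(I,\alpha^*X)$ has adjoints $\alpha_!$ and $\alpha_*$, and these satisfy Kan's formulas
\[ (\alpha_!\cE)_j\cong\hocolim_{(i,\mu)\in\alpha\dn j}X(\mu)_\bullet\cE_i,\qquad (\alpha_*\cE)_j\cong\holim_{(i,\mu)\in j\dn\alpha}X(\mu)^\bullet\cE_i. \]
\item[(D3)] For 1-ary $f$ the functor $f_\bullet$ has a right adjoint $f^\bullet$ that commutes with all $\alpha^*$. Every $f_\bullet$ commutes with homotopy colimits in each variable.
\item[(D4)] The derivators $J\mapsto D(I\times J,\pr_1^*X)$ are stable (including strong), with well-generated values.
\end{itemize}
\end{DEF}

Given the adjoints and the first part of (D3), either Kan formula implies the other. Indeed, evaluation at objects shows that one formula implies base change for all comma squares, and one then passes to adjoints. Likewise the second part of (D3) can be tested over a point, and it implies
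\begin{equation}\label{box}
(\alpha\times\id)_!(\cE\boxtimes\cF)\cong\alpha_!\cE\boxtimes\cF.
\end{equation}

\begin{PAR}\label{dictionary}
Let $\mathbb{B}(I)$ be the homotopy 2-multicategory of $\Fun(I,\cB)$. A system is an infinite fibered multiderivator over $\mathbb{B}$ with stable, well-generated fibers, described by its fibers and push-forward functors (cf.\ \cite[Theorem 4.2]{Hor16}). In terms of the axioms listed in \cite[Section 3]{Hor22}, the pseudo-functor expresses (FDer0 left), (D1) is (Der1$^\infty$) and (Der2) on fibers, (D2) is (FDer3--4), and the second part of (D3) is (FDer5 left) evaluated at an object. Right adjoints in each variable exist by Theorem~\ref{wg}. The rest of (FDer0 right) and (FDer5 right) is adjoint to (FDer5 left) and (FDer0 left), respectively.

A system gives a {\em strict} morphism $\DD\to\SSS$ for any 2-pre-multiderivator $\SSS$ mapping to $\mathbb{B}$, by the Grothendieck construction. Objects are pairs $(X,\cE)$, multimorphisms are pairs $(f,\,f_\bullet(\cE_1,\dots,\cE_n)\to\cF)$, and 2-morphisms are those of $\SSS$ that respect the second entry. Restriction becomes strictly functorial if one includes in an object a choice of its restrictions along all $J\to I$.
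\end{PAR}

\begin{PAR}\label{base}
In \cite{Hor22} the $\infty$-category $\St_k$ is presented by a category of fibrant objects $\cM^{(k)}$ of simplicial pre-sheaves. The objects of $\SSS^{\hcor,(k)}(I)$ are diagrams in $\cM^{(k)}$ on the twisted arrow category of $I$ that are admissible up to homotopy. Multimorphisms and their composites are given by such diagrams for $\tau\times I$, with $\tau$ a tree, and 2-morphisms by zigzags of weak equivalences.

The functor $\cM^{(k)}\to\St_k$ inverts weak equivalences and takes products and homotopy Cartesian squares to products and Cartesian squares. By \ref{cor} it therefore maps $\SSS^{\hcor,(k)}$ to $\mathbb{B}$ for $\cB=\Cor(\St_k)$. Thus {\em a system over $\Cor(\St_k)$ yields a fibered multiderivator over $\SSS^{\hcor,(k)}$}. The base $\SSS^{\hcor,(\infty)}$ is the union over $k$, so that $k$ is bounded on each diagram. The given $\DD$ is a system over $\Cor(\cS)$, which is the nerve of the 2-category of correspondences in $\cS$.
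\end{PAR}

\begin{PAR}\label{projectors}
For $\cE\in D(K,T)$, an arrow $v\colon k\to k'$ of $K$ gives a morphism $T(v)_\bullet\cE_k\to\cE_{k'}$. We call $\cE$ {\bf coCartesian} along $v$ if this is invertible, and {\bf Cartesian} along $v$ if its adjoint $\cE_k\to T(v)^\bullet\cE_{k'}$ is.

Fix a set of arrows. The objects coCartesian along them are the kernel of the exact, coproduct preserving functor that takes the cones of these (coherent) morphisms. The objects Cartesian along them are the right orthogonal of the cones of the morphisms $k'_!T(v)_\bullet A\to k_!A$, where $A$ runs through a set of generators closed under shifts. By Theorem~\ref{wg} both subcategories are well-generated, the first is coreflective, and the second is reflective. We denote the reflection by $\Box$.

The 1-ary part of (D1--D3) and the existence of these two projectors are preserved on passing to $(I,X)\mapsto D(I^{\op},X^{\op})^{\op}$ over $\cB^{\op}$. Arguments using nothing else can be dualized.
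\end{PAR}

\begin{PAR}
We now admit small $\infty$-categories $K$ as shapes in $\Dia(\cB)$. For a system $D$ put
\[ D(K,X):=\lim_{x\colon J\to K}D(J,x^*X), \]
the pseudo-limit over all maps of simplicial sets from small categories to $K$. An object is a family $(\cE_x)$ with transitive isomorphisms $\beta^*\cE_x\cong\cE_{x\beta}$. If $K$ is a category, nothing changes.

A morphism $\varphi=(\alpha,f)$ acts by $(\varphi_\bullet\cE)_x=(x^*f)_\bullet\cE_{\alpha x}$, and likewise in several variables. A 2-morphism with underlying map $\mu\colon K\times[1]\to K'$ acts through the objects $\cE_{\mu(x\times\id)}$ of shape $J\times[1]$. The objects of shape $J\times[2]$ show that this action respects homotopy and composition. We get a pseudo-functor, since each required identity holds for each $x$. The functors $f^\bullet$ are also computed for each $x$ separately.

Let $\Delta/K$ be the category of simplices of $K$, and $\lambda_K\colon\Delta/K\to K$ the last vertex map. It is natural in $K$ and a weak homotopy equivalence. Let $W$ be the set of arrows of $\Delta/K$ that preserve the last vertex. They are sent to identities by $\lambda_K$. A superscript $W$ indicates the objects inverting these arrows.
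\end{PAR}

\begin{LEMMA}\label{deloc}
$\lambda_K^*\colon D(K)\to D(\Delta/K)^W$ is an equivalence.
\end{LEMMA}

\begin{proof}
Let first $K=J$ be a category. Let $N_j$ consist of the simplices with last vertex $j$ and the arrows in $W$ between them. It has an initial object, the vertex $j$. The inclusion $N_j\to\lambda_J\dn j$ has a left adjoint, which appends $j$ to a simplex. Hence $(\lambda_{J,!}\cE)_j=\hocolim_{N_j}\cE$. If $\cE$ inverts $W$, Theorem~\ref{lc} shows that the unit $\cE\to\lambda_J^*\lambda_{J,!}\cE$ is invertible. Since $\lambda_J^*$ is conservative, so is the counit.

Now let $K$ be arbitrary and $\cE\in D(\Delta/K)^W$. By the first case there is a compatible family $\Phi\cE$ determined by
\[ \lambda_J^*(\Phi\cE)_x\cong(\Delta/x)^*\cE. \]
The identity $\lambda_K\circ(\Delta/x)=x\circ\lambda_J$ gives $\Phi\lambda_K^*\cong\id$. To get $\lambda_K^*\Phi\cong\id$, take $x=\lambda_K$. We then need a natural isomorphism $(\Delta/\lambda_K)^*\cE\cong\lambda_{\Delta/K}^*\cE$. The functor $\Delta/\lambda_K$ sends a chain of simplices $\sigma_0\to\dots\to\sigma_n$ to the simplex spanned in $\sigma_n$ by their last vertices, and $\lambda_{\Delta/K}$ sends it to $\sigma_n$. The evident arrow from the first to the second is natural and lies in $W$, and $\lambda_K$ maps this transformation to the constant homotopy. It induces the required isomorphism.
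\end{proof}

\begin{PROP}\label{shapes}
Axioms {\em (D1--D4)} and Theorem~\ref{lc} remain true for shapes that are small $\infty$-categories.
\end{PROP}

\begin{proof}
By Lemma~\ref{deloc}, restriction along $K\to\cdot$ has the adjoints $\hocolim_{\Delta/K}\lambda_K^*$ and $\holim_{\Delta/K}\lambda_K^*$. Thus (D1), (D3) and Theorem~\ref{lc} are inherited from $\Delta/K$. Restriction along a right adjoint $r$ does not change homotopy colimits, because $l\dashv r$ implies $r^*\dashv l^*$.

For a coCartesian fibration $\pi\colon Q\to K$ we have
\begin{equation}\label{fubini}
D(Q)\cong\lim_{x\colon J\to K}D(J\times_KQ),
\end{equation}
because the factorizations of a map $y\colon J'\to Q$ through the various $J\times_KQ$ have an initial one, with $x=\pi y$. For $Q=K\times I$ with $I$ a category, this and Lemma~\ref{deloc} identify $D(K\times I)$ with the objects of $D(\Delta/K\times I)$ that invert $W$ at each $i\in I$. So (D4) follows from \ref{projectors}.

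It remains to prove (D2), and by duality we need only treat left adjoints. Let $\pi$ be as above, and suppose first that $K$ is a category. Then $\pi^*$ has the left adjoint $\pi_!=(\pi\lambda_Q)_!\lambda_Q^*$. Since $\pi\lambda_Q\dn k=\Delta/(\pi\dn k)$, and the inclusion of the fiber $Q_k\to\pi\dn k$ is a right adjoint, we get
\begin{equation}\label{fiber}
(\pi_!\cE)_k\cong\hocolim_{Q_k}\cE.
\end{equation}
Hence $\pi_!$ commutes with base change along functors of categories. For arbitrary $K$ the left adjoints for the terms of (\ref{fubini}) therefore assemble to a left adjoint $\pi_!$, which again satisfies (\ref{fiber}).

Finally, any $u\colon K'\to K$ factors as $K'\xrightarrow{s}u\dn K\xrightarrow{\pi}K$. Here $s$ is left adjoint to the projection $p\colon u\dn K\to K'$. By pseudo-functoriality $s^*$ has the left adjoint $X(\mu)_\bullet p^*$, where $\mu\colon up\Rightarrow\pi$ is the tautological transformation. Thus $u_!=\pi_!X(\mu)_\bullet p^*$, and (\ref{fiber}) is Kan's formula.
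\end{proof}

From now on shapes are small $\infty$-categories. Formula (\ref{box}) and paragraph \ref{projectors} apply to them.

\section{(Co)homological descent}\label{SECDESC}

Let $D$ be a system over $\cB$. Only 1-ary morphisms occur in this section, and every statement has a dual for coCartesian objects.

\begin{PAR}
All shapes $K$ now come with a functor $T\colon K\to\cB$. A functor $u\colon K'\to K$ over $\cB$ is a {\bf strong equivalence} if $u^*\colon D(K)^{\cart}\to D(K')^{\cart}$ is an equivalence. For $\pi\colon K\to I$ we write $D(K|I)$ for the objects that are Cartesian on each fiber $K_i$.

A functor $K\to\cB/X$, i.e.\ a morphism $t$ from $T$ to a constant diagram, gives an adjunction
\[ \Lambda=\hocolim_Kt_\bullet\colon\ D(K)^{\cart}\rightleftarrows D(X)\ \colon P=t^\bullet. \]
We say that $K$ is {\bf of descent} if $P$ is an equivalence.
\end{PAR}

\begin{LEMMA}\label{cofinal}
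A cofinal functor $u\colon K'\to K$ is a strong equivalence.
\end{LEMMA}

\begin{proof}
For Cartesian $\cE\in D(K')$, Kan's formula expresses $(u_*\cE)_k$ as the homotopy limit of a locally constant diagram on $k\dn u$. By Theorem~\ref{lc} the projection $(u_*\cE)_k\to T(\mu)^\bullet\cE_{k'}$ is invertible for every $\mu\colon k\to uk'$, and such a $\mu$ exists for every $k$. It follows that $u_*\cE$ is Cartesian and that unit and counit are invertible on Cartesian objects.
\end{proof}

In particular $D(\cB/X)^{\cart}\cong D(X)$ if $\cB$ is small, and then $K$ is of descent if and only if $K\to\cB/X$ is a strong equivalence.

\begin{LEMMA}\label{resolution}
Let $\pi\colon K\to I$ be a coCartesian fibration, $X\colon I\to\cB$ a diagram, and $t\colon T\to\pi^*X$ a morphism such that each $K_i\to\cB/X_i$ is of descent. Then $t^\bullet\pi^*\colon D(I,X)\to D(K|I)$ is an equivalence.
\end{LEMMA}

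\begin{proof}
The functor has the left adjoint $\pi_!t_\bullet$. By (\ref{fiber}) the adjunction restricts to $(\Lambda,P)$ on each fiber. So its unit and counit are invertible.
\end{proof}

A {\bf family} over $I$ is a coCartesian fibration $K\to I$ whose coCartesian arrows are inverted by $T$. A morphism of families is a functor over $I$ and $\cB$ that preserves coCartesian arrows. We write $K_\mu\colon K_i\to K_j$ for the transport along $\mu\colon i\to j$.

\begin{LEMMA}\label{family}
Let $q\colon Q\to K$ be a morphism of families over $I$. Let $\alpha\colon I'\to I$ be a functor and $\tilde\alpha\colon K'\to K$ its base change.
\begin{enumerate}
\item For $\cE\in D(K')$ we have
$(\tilde\alpha_*\cE)|_{K_i}\cong\holim_{(i',\mu)\in i\dn\alpha}K_\mu^*(\cE|_{K'_{i'}})$.
In particular $\tilde\alpha_*$ maps $D(K'|I')$ to $D(K|I)$.
\item The functor $\Box q_!\colon D(Q)\to D(K|I)$ commutes with base change along $\alpha$.
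\item If all $q_i\colon Q_i\to K_i$ are strong equivalences, then $q^*\colon D(K|I)\to D(Q|I)$ is an equivalence and $q$ is a strong equivalence.
\end{enumerate}
\end{LEMMA}

\begin{proof}
1. Transport defines a functor $\tau\colon K_i\times(i\dn\alpha)\to K'$, and the claim is that the exchange $(\tilde\alpha_*\cE)|_{K_i}\to\pr_{1,*}\tau^*\cE$ is invertible. At $k\in K_i$ it compares homotopy limits along the functor $i\dn\alpha\to k\dn\tilde\alpha$ given by coCartesian lifting. This functor is left adjoint to the projection, so the comparison is invertible. Cartesian objects are closed under homotopy limits, whence the second assertion.

2. By the formula, $\tilde\alpha_*$ commutes with $q^*$. Pass to left adjoints.

3. By 2., the unit and counit of $\Box q_!\dashv q^*$ can be examined on fibers, where they are invertible. An object $\cE\in D(K|I)$ is Cartesian on all of $K$ if and only if $\cE|_{K_i}\to K_\mu^*(\cE|_{K_j})$ is invertible for all $\mu\colon i\to j$. This is a morphism of Cartesian objects, on which $q_i^*$ is conservative. So $\cE$ is Cartesian if and only if $q^*\cE$ is.
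\end{proof}

\begin{KOR}\label{local}
A functor $u\colon K'\to K$ is a strong equivalence if $u\dn k\to\cB/T_k$ is of descent for all $k\in K$.
\end{KOR}

\begin{proof}
Apply Lemma~\ref{family}, 3.\ to the morphism $u\dn K\to K\dn K$ of families over $K$, mapped to $\cB$ through their first projections. These projections, to $K'$ and $K$, are right adjoints and hence strong equivalences.
\end{proof}

\begin{LEMMA}\label{sieve}
Let $\cB$ be small and let $\Sigma\subset\cB/X$ be the sieve generated by morphisms $f_a\colon U_a\to X$. Assume that the $f_a^\bullet$ are jointly conservative and commute with homotopy colimits. Assume also that for $f=f_a$ and $g\in\Sigma$ the Cartesian square {\em (\ref{square})} exists and $G_\bullet F^\bullet\to f^\bullet g_\bullet$ is invertible. Then $\Sigma$ is of descent.
\end{LEMMA}

\begin{proof}
Let $(\Lambda,P)$ be the adjunction for $\Sigma$. Fix $f=f_a$, and let $(\Lambda',P')$ be the adjunction for the base change functor $\Sigma\to\cB/U_a$. That functor is a right adjoint, so $P'$ is an equivalence. We have $F^\bullet P\cong P'f^\bullet$, and the exchange $\Lambda'F^\bullet\to f^\bullet\Lambda$ is invertible by assumption. Hence $f^\bullet$ inverts the counit of $(\Lambda,P)$ and $F^\bullet$ inverts its unit. By joint conservativity the counit is invertible. Given $g\in\Sigma$, choose $a$ such that $g$ factors through $f_a$. Then $F$ has a section and $F^\bullet$ is conservative, so the unit is invertible at $g$.
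\end{proof}

\begin{PROP}\label{sheaf}
Let $D$ be a system over $\cS$ satisfying {\em (H1--H3)}. If a diagram $K\to\cS/X$ has colimit $X$ in $\Sh(\cS)$, then it is a strong equivalence. The dual holds for a system over $\cS^{\op}$ satisfying {\em (C1--C3)}.
\end{PROP}

\begin{proof}
Let $\mathcal{W}$ be the class of morphisms of pre-sheaves $Z\to Z'$ for which $\cS/Z\to\cS/Z'$ is a strong equivalence. It satisfies 2-out-of-3. For a diagram $Z$ of pre-sheaves of shape $I$, the comma category $\cS\dn Z$ is a family over $I$. The functor $\cS\dn Z\to\cS/\colim Z$ is cofinal, as colimits of pre-sheaves are computed object-wise. By Lemmas~\ref{cofinal} and \ref{family}, 3., the class $\mathcal{W}$ is thus closed under colimits of arrows, and in particular under cobase change. So it is strongly saturated. It contains the sieves generated by coverings (Lemma~\ref{sieve}), hence all morphisms inverted by sheafification \cite[Proposition 5.5.4.15]{HTT}.

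Now let $Z$ be the colimit of $K$ in pre-sheaves. Then $K\to\cS/Z$ is cofinal and $Z\to X$ lies in $\mathcal{W}$.
\end{proof}

\section{Kan extension of fibered multiderivators}

\begin{PAR}
Let $\iota\colon\cB\to\cB'$ be a functor of small $\infty$-categories, (symmetric) monoidal where appropriate, and let $D$ be a system over $\cB$. For $(I,X)\in\Dia(\cB')$ consider the comma categories
\[ LX=\{(i,\ \iota b\to X_i)\},\qquad RX=\{(i,\ X_i\to\iota b)\}, \]
with their projections $\pi$ to $I$ and $T$ to $\cB$. The first is a family over $I$, and the second is a family in the dual sense. Define
\begin{align*}
D^L(I,X)&:=D(LX|I),\\
D^R(I,X)&:=\{\cE\in D(RX)\mid\cE\text{ is coCartesian on the fibers of }\pi\}.
\end{align*}
\end{PAR}

\begin{PROP}\label{left}
\begin{enumerate}
\item $D^L$ is a system over $\cB'$.
\item If evaluation at the identity, $D^L(\iota b)\to D(b)$, is an equivalence for all $b\in\cB$, then $\iota^*D^L\cong D$ as systems.
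\item If $D=\iota^*D'$ for a system $D'$, and $LX$ is of descent for $D'$ for every object $X\in\cB'$, then $D'\cong D^L$.
\end{enumerate}
\end{PROP}

\begin{proof}
1. {\em Morphisms.} For $\varphi=(\alpha,f)\colon(I_r,X_r)_r\to(J,Y)$ consider
\[ \prod_rLX_r\xleftarrow{\ p\ }L_\varphi:=\{(j,\ (\iota b_r\to X_{r,\alpha_rj})_r)\}\xrightarrow{\ q\ }LY, \]
where $q$ tensors the given morphisms and composes with $f$. We map $L_\varphi$ to $\cB$ by $\bigotimes b_r$, so that $q$ is a morphism of families over $J$. Put
\[ \Hom_\varphi(\cE_1,\dots,\cE_n;\cF):=\Hom_{D(L_\varphi)}(p^*(\cE_1\boxtimes\dots\boxtimes\cE_n),\ q^*\cF). \]
A 2-morphism $\varphi\Rightarrow\varphi'$ gives a transport functor $w\colon L_\varphi\to L_{\varphi'}$ with $q'w\simeq q$, and a transformation $p\Rightarrow p'w$ over $\cB$. It thus induces a map $\Hom_{\varphi'}\to\Hom_\varphi$. For a composite $\chi=\psi\circ(\varphi_l)_l$, where $\varphi_l$ has target $(J_l,Y_l)$, we have
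\[ L_\chi=\Big(\prod_lL_{\varphi_l}\Big)\times_{\prod_lLY_l}L_\psi. \]
To compose morphisms over the $\varphi_l$ with one over $\psi$, take the external product of the former, restrict everything to $L_\chi$, and compose in $D(L_\chi)$. This is unital, associative, and compatible with 2-morphisms and permutations, because fiber products and $\boxtimes$ are.

{\em Pseudo-functoriality.} The functor $\Hom_\varphi(\cE_1,\dots,\cE_n;-)$ is corepresented by
\[ \varphi_\bullet(\cE_1,\dots,\cE_n):=\Box q_!p^*(\cE_1\boxtimes\dots\boxtimes\cE_n). \]
By Yoneda, composition yields coherent morphisms $\chi_\bullet\to\psi_\bullet\circ(\varphi_{l,\bullet})_l$, and we must show that they are invertible. For $\varphi=(\alpha,\id)$ we have $\varphi_\bullet=\tilde\alpha^*$. The claim is clear if the $\varphi_l$ are of this form, and it is Lemma~\ref{family}, 2.\ if $\psi$ is. Evaluating at objects, we may therefore assume that all shapes are points.

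For $\cE\in D(K)$ and $\cF\in D(K')$ we claim that
\begin{equation}\label{day}
\Box(\cE\boxtimes\cF)\cong\Box(\Box\cE\boxtimes\cF),
\end{equation}
and likewise in the other variable. Let $\cG\in D(K\times K')$ be Cartesian, and let $\cH$ be its image under the right adjoint of $-\boxtimes\cF$. It suffices to show that $\cH$ is Cartesian. By (\ref{box}),
\[ \Hom(A,\cH_k)=\Hom(k_!A\boxtimes\cF,\cG)=\Hom(A\boxtimes\cF,\cG|_{k\times K'}). \]
For $v\colon k\to k'$, the morphism $\cH_k\to T(v)^\bullet\cH_{k'}$ corresponds in this way to the isomorphism $\cG|_{k\times K'}\to(T(v)\otimes\id)^\bullet\cG|_{k'\times K'}$. This proves (\ref{day}).

We also have $\Box q_!\Box\cong\Box q_!$, since $q^*$ preserves Cartesian objects. Writing $\cE_l$ for the external product of the inputs of $\varphi_l$, we obtain from (\ref{day}) and (\ref{box})
\[ \Box q_{\psi,!}(\boxtimes_l\,\Box q_{\varphi_l,!}\cE_l)\cong\Box q_{\psi,!}(\boxtimes_l\,q_{\varphi_l,!}\cE_l)\cong\Box q_{\chi,!}(\boxtimes_l\,\cE_l), \]
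as required.

{\em Axioms.} (D1) is inherited from $D$. For 1-ary $f$ we have $f^\bullet=q^*$, which commutes with restrictions. The functor $\tilde\alpha^*$ has the adjoints $\Box\tilde\alpha_!$ and $\tilde\alpha_*$, and Lemma~\ref{family}, 1.\ is Kan's formula for the latter. This gives (D2). Homotopy colimits in $D^L$ are those of $D$ followed by $\Box$, so (\ref{day}) and (\ref{box}) give the rest of (D3). Finally, $D^L(I\times J)$ consists of the objects of $D(LX\times J)$ that lie point-wise in the triangulated subcategory $D(LX|I)$. So (D4) follows from \ref{projectors}.

2. For $X\colon I\to\cB$ let $s\colon I\to\cB\dn X\to L(\iota X)$ be the section given by the identities. Restriction along the second functor is an equivalence on fiberwise Cartesian objects, by Lemma~\ref{family}, 3.\ and the hypothesis. Restriction along the first is left inverse to the equivalence of Lemma~\ref{resolution}. So $s^*\colon D^L(I,\iota X)\to D(I,X)$ is an equivalence.

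For $\varphi=(\alpha,f)$ in $\Dia(\cB)$ there is a similar section $s$ of $L_{\iota\varphi}$, and $s^*q^*\cF\cong f^\bullet s^*\cF$ since $\cF$ is fiberwise Cartesian. Here $f$ is regarded as a 1-ary morphism out of the tensor product. Restriction along $s$ thus gives maps
\[ \Hom_{\iota\varphi}(\cE_1,\dots,\cE_n;\cF)\to\Hom(\varphi_\bullet(s^*\cE_1,\dots,s^*\cE_n),s^*\cF) \]
compatible with composition and 2-morphisms. We need the induced morphisms $\varphi_\bullet s^*\to s^*(\iota\varphi)_\bullet$ to be invertible, and can test this over a point. There $\cE_r\cong\Box s_!s^*\cE_r$, because $s^*$ is an equivalence. The displayed map is then bijective by (\ref{day}) and (\ref{box}).

3. Let $t\colon\iota T\to\pi^*X$ be the tautological morphism on $LX$. By Lemma~\ref{resolution}, $P=t^\bullet\pi^*$ is an equivalence $D'(I,X)\to D^L(I,X)$. A morphism $\varphi_\bullet(\cE_1,\dots,\cE_n)\to\cF$, restricted to $L_\varphi$ and composed with the counits $t_\bullet t^\bullet\to\id$, is adjoint to an element of $\Hom_\varphi(P\cE_1,\dots,P\cE_n;P\cF)$. This assignment respects composition and 2-morphisms. Over a point it is bijective, because (D3) identifies the latter set with $\Hom(\varphi_\bullet(\Lambda P\cE_1,\dots,\Lambda P\cE_n),\cF)$. We conclude as in 2.
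\end{proof}

\begin{PROP}\label{right}
In the multi-case assume that the functor $m\colon\prod_rRX_r\to R(\bigotimes_rX_r)$ is coinitial for all objects $X_1,\dots,X_n\in\cB'$ and $n\ge0$. Then $D^R$ is a system over $\cB'$, and the duals of Proposition~\ref{left}, 2.\ and 3.\ hold.
\end{PROP}

\begin{proof}
For 1-ary morphisms this is dual to Proposition~\ref{left}, with (D4) again supplied by \ref{projectors}. Now $\varphi_\bullet$ is simply restriction along the functor $R\varphi\colon RY\to RX$ that precomposes with $f$.

For diagrams $(I_r,X_r)$ the functor $m$ is a morphism of dual families over $\prod I_r$. By the duals of Lemmas~\ref{cofinal} and \ref{family}, 3., $m^*$ is an equivalence on fiberwise coCartesian objects. Define the external product of $D^R$ by
\[ m^*(\cE_1\boxtimes^R\dots\boxtimes^R\cE_n)\cong\cE_1\boxtimes\dots\boxtimes\cE_n, \]
and a general $\varphi_\bullet$ as $\boxtimes^R$ followed by a 1-ary push-forward. The functors $m$ are natural, associative, and symmetric if $\iota$ is. Hence the constraints of $\boxtimes$ lift uniquely through the fully faithful functors $m^*$, and the lifts satisfy the same identities. Homotopy colimits in $D^R$ are computed in $D$, so $\boxtimes^R$ commutes with them.

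The comparison functors in 2.\ and 3.\ are $s^*$ and $t_\bullet\pi^*$. They respect external products because $m$ is compatible with the sections $s$ and the tautological morphisms $t$.
\end{proof}

\section{Construction of extensions}

A system over $\Cor(\cC,E)$ restricts to one over $\cC_E$, with adjunctions $f_!\dashv f^!$, and to one over $\cC^{\op}$, with adjunctions $f^*\dashv f_*$. We speak of {\bf $!$-descent} for the first and, in the dual sense, of {\bf $*$-descent} for the second.

\begin{DEF}\label{smooth}
A small family of morphisms $U_a\to X$ in $E$ is a {\bf smooth covering} if it and all its base changes satisfy {\em (H1), (H2)} for $g\in E$, {\em (H3)}, and {\em (CH$_1$)}.
\end{DEF}

\begin{LEMMA}\label{cancel}
Smooth coverings are stable under composition. If $f\colon U\to X$ is in $E$, and both $\{h_a\colon V_a\to U\}$ and $\{fh_a\}$ are smooth coverings, then so is $f$.
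\end{LEMMA}

\begin{proof}
The hypotheses are stable under base change. In each of (H1), (H2) and (CH$_1$), the exchange for $fh_a$ is composed of two morphisms. One is an exchange for $h_a$. The other is obtained by applying $h_a^!$, or its base change, to the exchange for $f$. Both assertions follow, the second because these functors are jointly conservative. (H3) is clear in both cases.
\end{proof}

\begin{PAR}
Let $\cS\subset\cC\subset\cC'$ be full inclusions of locally small $\infty$-categories with finite limits, preserving these limits. Let $D$ be a system over $\Cor(\cC)$. Consider the conditions:
\begin{itemize}
\item[(A1)] $U\times_XV\in\cC$ for all $U,V\in\cC$ over $X\in\cC'$.
\item[(A2)] Every $X\in\cC'$ receives a family $\{U_a\to X\}$ with $U_a\in\cS$ whose base change to any object of $\cC$ is a smooth covering.
\item[(A3)] For every $X\in\cC$, the diagram $\cS/X$ is of $*$-descent and of $!$-descent.
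\end{itemize}
\end{PAR}

\begin{SATZ}\label{step}
Under {\em (A1--A3)}, $D$ extends to a system $D'$ over $\Cor(\cC')$ which again satisfies {\em (A3)}. A family in $\cC'$ is a smooth covering for $D'$ if its base changes to objects of $\cC$ are smooth coverings in $\cC$.
\end{SATZ}

\begin{proof}
Let $E$ be the class of morphisms of $\cC'$ whose base changes to objects of $\cC$ have source in $\cC$. We use only the following properties. The class $E$ is as in \ref{cor}; it contains all morphisms with source in $\cC$, by (A1); and its members with target in $\cC$ have source in $\cC$. Until Step 5 we assume that $\cC'$ is small.

{\bf Step 1: The right Kan extension.} Consider $\Cor(\cC)\to\Cor(\cC',E)$. For $X\in\cC'$ the objects of $RX$ are the correspondences $X\leftarrow A\to T$ with $A,T\in\cC$. A morphism from $X\leftarrow A'=A'$ to such an object is a morphism $A\to A'$ over $X$. Thus the inclusion $(\cC/X)^{\op}\to RX$ is a left adjoint, and so coinitial. The product functor $\prod_r\cC/X_r\to\cC/\prod_rX_r$ is a right adjoint, so its opposite is coinitial as well. By cancellation \cite[Proposition 4.1.1.3]{HTT}, $m$ is coinitial.

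Proposition~\ref{right} gives a system $D_1:=D^R$. It extends $D$, because for $X\in\cC$ the identity is initial in $RX$. By construction $\cC/X$ is of $*$-descent for all $X\in\cC'$. By (A3) and Corollary~\ref{local}, so is $\cS/X$.

{\bf Step 2: Smooth coverings for $D_1$.} Consider a family as in the statement, and a member $f\colon U\to X$ of it. For $T\in\cC/X$ let $f_T\colon U_T\to T$ be the base change. The functor $\cC/X\to\cC/U$, $T\mapsto U_T$, is a right adjoint, so this diagram is of $*$-descent for $U$. The $f_T$ form a morphism $\tilde f$ in $\Fun((\cC/X)^{\op},\Cor(\cC))$, and the two descent equivalences identify $f_!$ with $\tilde f_\bullet$. The right adjoint $\tilde f^\bullet$ is computed point-wise by the $f_T^!$, and preserves coCartesian objects by (CH$_1$). It therefore corresponds to $f^!$. This says that (CH$_1$) holds for $f$ and all $T\to X$ with $T\in\cC$. The same is true for any base change of $f$.

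The $*$-pull-backs to the $U_T$ are jointly conservative, and $*$-pull-backs commute with homotopy colimits and $!$-push-forwards. So they carry the exchanges in (H1) and (H2) for $f$ to those for the $f_T$, which are invertible. For (CH$_1$) with arbitrary $g\colon Y\to X$, pull back to the $U_T$ with $T\in\cC/Y$, and use the cases of $T\to Y$ and $T\to X$. Finally, if all members of the family invert a morphism of $D_1(X)$ under $!$-pull-back, then its $*$-pull-back to each $T$ is invertible, and so is the morphism. Hence the family is a smooth covering for $D_1$.

{\bf Step 3: $!$-descent.} We work over $\cC'_E$. Let $\Sigma$ be the sieve on $X$ generated by a family as in (A2). It is contained in $\cC/X$, and it is of $!$-descent by Step 2 and Lemma~\ref{sieve}. For $T\in\cC/X$ the category $\Sigma\dn T$ is the sieve generated by the base change of the family, so it is of $!$-descent too. By Corollary~\ref{local}, $\Sigma\to\cC/X$ is a strong equivalence. By the same corollary and (A3), so is $\cS/X\to\cC/X$. Therefore $\cS/X$ is of $!$-descent.

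{\bf Step 4: The left Kan extension.} Let $D':=D_1^L$ for $\Cor(\cC',E)\to\Cor(\cC')$. The objects of $LX$ are all correspondences $Y\leftarrow A\to X$. A morphism from such an object to $Y'=Y'\to X$ is a morphism $A\to Y'$ over $X$ that lies in $E$. So the full subcategory $K_X$ of objects $Y'=Y'\to X$ is reflective, and hence cofinal. Consider
\[ \cS/X\to\cC'_E/X\to K_X. \]
The first functor is a strong equivalence by Step 3. So is the composite, by Corollary~\ref{local} and Step 3, since its comma categories are the $\cS/Y'$. It follows that $\cC'_E/X\to LX$ is a strong equivalence. This means that evaluation at the identity $D'(X)\to D_1(X)$ is an equivalence. By Proposition~\ref{left}, $D'$ extends $D_1$. In particular it satisfies (A3).

For the assertion on smooth coverings, only (H2) for arbitrary $g\colon Y\to X$ remains. Both sides commute with homotopy colimits. By $!$-descent every object of $D'(Y)$ is a homotopy colimit of objects $t_!A$ with $t\in\cS/Y$. On these the exchange for $g$ is invertible, because the exchanges for $t\in E$ and $gt\in E$ are.

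{\bf Step 5: Size.} In general, $\cC'$ is the directed union of its small full subcategories $\cA\supset\cS$ closed under finite limits. Steps 1--4 apply to $\cA\cap\cC\subset\cA$ and the class $E\cap\cA$, and give systems $D_{1,\cA}$ and $D'_\cA$. For $\cA\subset\tilde\cA$, restriction along the inclusions of comma categories gives transitive comparisons $D_{1,\tilde\cA}\to D_{1,\cA}$ and then $D'_{\tilde\cA}\to D'_\cA$, defined on objects and multimorphisms over $\cA$.

Over a point these are equivalences, since both sides are computed on $\cS/X$. By Lemma~\ref{family}, 3.\ and its dual they are equivalences over all diagrams. The first commutes with push-forwards by construction. The second commutes with restrictions and the $f^\bullet$, hence with 1-ary push-forwards. It commutes with $\boxtimes$ because over a point it agrees with the first under the equivalences of Step 4. So both are equivalences of systems.

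Let $D'(I,X)$ be the pseudo-limit of the $D'_\cA(I,X)$ over those $\cA$ for which $X$ lies in $\Cor(\cA)$. Each axiom and each assertion involves only a set of objects of $\cC'$, and so holds for $D'$.
\end{proof}

\begin{PROP}\label{unique}
Assume {\em (A1)}. A system over $\Cor(\cC')$ satisfying {\em (A3)} is determined, up to equivalence, by its restriction to $\Cor(\cC)$.
\end{PROP}

\begin{proof}
As in Steps 1 and 4, (A3) implies that $(\cS/X)^{\op}\to RX$ and $\cS/X\to LX$ are strong equivalences in the respective sense. So $RX$ and $LX$ are of descent. Proposition~\ref{left}, 3.\ and its counterpart in Proposition~\ref{right} identify the system, over each $\cA$, with the result of applying the two Kan extensions to its restriction. These identifications commute with the comparisons of Step 5.
\end{proof}

\section{Conclusion}

Let $D^{(-1)}$ be the system over $\Cor(\cS)$ given by the formalism $\DD$ of the Main Theorem. It trivially satisfies (A3), and the coverings of the pre-topology are smooth coverings by hypothesis.

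\begin{LEMMA}\label{sums}
Let $k\ge-1$, and let $D$ be a system over $\Cor(\St_k)$ that extends $D^{(-1)}$ and satisfies {\em (A3)}. If $X=\coprod X_a$ in $\Sh(\cS)$ with $X,X_a\in\St_k$, then the inclusions $e_a$ form a smooth covering. Moreover $e_a^!\cong e_a^*$, and these functors identify $D(X)$ with $\prod D(X_a)$.
\end{LEMMA}

\begin{proof}
By (A3) and Proposition~\ref{sheaf}, applied to $\coprod_a\cS/X_a\to\cS/X$, the $e_a^*$ give an equivalence $D(X)\cong\prod D(X_a)$. In particular $D$ vanishes on the empty sheaf. By base change $e_{a,!}$ is the inclusion of the $a$-th factor. So it is fully faithful, and $e_a^!\cong e_a^*e_{a,!}e_a^!\to e_a^*$ is invertible. This gives (H1) and (H3).

All this remains true after base change. Every object is a sum $e_{a,!}A\oplus N$ with $e_a^*N=0$. On the first kind of summand the exchanges in (H2) and (CH$_1$) are invertible, since the units for $e_a$ and its base change are. On the second kind both sides vanish.
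\end{proof}

\begin{PAR}\label{naive}
We recall the objects to which the extension is to be compared. Let $\mathbb{M}^{(\infty)}(I)=\bigcup_k\Fun(I,\cM^{(k)})$. A functorial projective cofibrant replacement $Q$ resolves a simplicial pre-sheaf by coproducts of representables. For $X\colon I\to\cM^{(k)}$ let $K$ be the category of triples $(i,[n],x)$, where $i\in I$, $[n]\in\Delta^{\op}$, and $x$ indexes a summand $T_x\in\cS$ of $(QX_i)_n$. It is opfibered over $I$. The {\bf naive extension} is $\DD^{!,h}(I)_X:=D^{(-1)}(K|I)$, with $\alpha^*$ and $f^!$ given by restriction. Dually, $\DD^{*,h}$ consists of the fiberwise coCartesian objects on $K^{\op}$, with the tensor product of $\DD$.

The formalism $\DD^\amalg$ of \cite[Section 7]{Hor22} lives on the free coproduct completion $\cS^\amalg$. We only need that it extends $\DD$, and that its value on a formal coproduct is the product of the values, with both $e_a^*$ and $e_a^!$ as projections.
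\end{PAR}

\begin{proof}[Proof of the Main Theorem]
{\bf Step 1: Existence.} We construct, by induction on $k\ge0$, a system $D^{(k)}$ over $\Cor(\St_k)$ that extends $D^{(k-1)}$ and satisfies (A3), and for which the morphisms of $\St_k$ in $k$-$C$ are smooth coverings. We apply Theorem~\ref{step} to $\St_{k-1}\subset\St_k$. Condition (A1) is (\ref{diag}).

Let $k=0$. For $X=\coprod U_a$ with $U_a\in\cS$, the inclusions satisfy (A2) by Lemma~\ref{sums}. So $D^{(0)}$ exists, and the coverings of the pre-topology remain smooth coverings. Let $f\colon\coprod U_x\to\coprod V_y$ be in $C$. By Lemmas~\ref{sums} and \ref{cancel}, the $U_x$ form a smooth covering of the source and also of the target. Hence $f$ is a smooth covering, by Lemma~\ref{cancel}.

Let $k\ge1$. The base change of a morphism in $(k-1)$-$C$ to an object of $\St_{k-1}$ lies in $\St_{k-1}$, and is a smooth covering by induction. Together with Lemma~\ref{sums}, this shows that the components of a $k$-atlas satisfy (A2). So $D^{(k)}$ exists, and the morphisms of $\St_k$ in $(k-1)$-$C$ are smooth coverings. Let $f\colon X\to Y$ be a morphism of $\St_k$ in $k$-$C$. Choose a $k$-atlas $V\to Y$, and a $k$-atlas $U\to X\times_YV$ with $U\to V$ in $C$. Then $U\to X$ and $U\to Y$ are composites of smooth coverings, so $f$ is a smooth covering by Lemma~\ref{cancel}. This completes the induction.

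By transport of structure we may assume that $D^{(k)}$ restricts to $D^{(k-1)}$ on the nose. By \ref{dictionary} and \ref{base} the union gives a fibered (multi)derivator $\DD^{(\infty)}\to\SSS^{\hcor,(\infty)}$ with the stated properties, since each instance of an axiom involves only one $k$. It restricts to $\DD$ on $\SSS^{\cor}$.

{\bf Step 2: The naive extensions.} Let $X$ and $\pi\colon K\to I$ be as in \ref{naive}. A simplicial pre-sheaf is the homotopy colimit of its levels. So $QX\to X$ gives a morphism $t\colon T\to\pi^*X$ of diagrams of stacks, natural in $(I,X)$, which exhibits each $X_i$ as the colimit of $K_i$. By Proposition~\ref{sheaf} and (A3), $K_i$ is of $!$-descent and of $*$-descent. By Lemma~\ref{resolution},
\[ t^!\pi^*\colon\DD^{(\infty)}(I)_X\to\DD^{!,h}(I)_X \]
is an equivalence. It commutes with the $\alpha^*$ and $f^!$ by the naturality of $t$, so it is an equivalence of fibered derivators. Dually, $t^*\pi^*$ is an equivalence with $\DD^{*,h}$. It respects tensor products because $*$-pull-backs and restrictions do.

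{\bf Step 3: Formal coproducts.} Both inclusions $\cS\subset\cS\cup\{\emptyset\}\subset\cS^\amalg$ satisfy (A1), where $\emptyset$ is the empty formal coproduct. For $X\in\cS^\amalg$ the set of summands is cofinal in $\cS/X$. Hence (A3) holds for $\DD^\amalg$, and by Lemma~\ref{sums} also for the pull-back of $D^{(0)}$ to $\Cor(\cS^\amalg)$. Both restrict to $\DD$, so they are equivalent by two applications of Proposition~\ref{unique}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arl} K.~Arlin. A higher Whitehead theorem and the embedding of quasicategories in prederivators. arXiv:1612.06980.

\bibitem{Bar} C.~Barwick. Spectral Mackey functors and equivariant algebraic $K$-theory (I). {\em Adv. Math.} 304, 2017.

\bibitem{Cho} C.~Chowdhury. Six-functor formalisms III: The construction and extension of 6FFs. arXiv:2412.20548.

\bibitem{Cis} D.-C.~Cisinski. Locally constant functors. {\em Math. Proc. Cambridge Philos. Soc.} 147, 2009. Numbering as in arXiv:0803.4342.

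\bibitem{Day} B.~Day. A reflection theorem for closed categories. {\em J. Pure Appl. Algebra} 2, 1972.

\bibitem{Har} Y.~Harpaz. Ambidexterity and the universality of finite spans. {\em Proc. Lond. Math. Soc.} 121, 2020.

\bibitem{HHLN} R.~Haugseng, F.~Hebestreit, S.~Linskens, and J.~Nuiten. Two-variable fibrations, factorisation systems and $\infty$-categories of spans. {\em Forum Math. Sigma} 11, 2023.

\bibitem{HM} C.~Heyer and L.~Mann. 6-functor formalisms and smooth representations. arXiv:2410.13038.

\bibitem{Hor15} F.~H\"ormann. Fibered multiderivators and (co)homological descent. {\em Theory Appl. Categ.} 32, 2017.

\bibitem{Hor16} F.~H\"ormann. Derivator Six-Functor-Formalisms --- Definition and Construction I. arXiv:1701.02152.

\bibitem{Hor20} F.~H\"ormann. Enlargement of (fibered) derivators. {\em J. Pure Appl. Algebra} 224, 2020.

\bibitem{Hor21} F.~H\"ormann. Higher stacks as diagrams. arXiv:2105.08479.

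\bibitem{Hor22} F.~H\"ormann. Six-Functor-Formalisms on Higher Stacks. arXiv:2204.02927.

\bibitem{Kha} A.~A.~Khan. Lisse extensions of weaves. arXiv:2501.04114.

\bibitem{Kra} H.~Krause. Localization theory for triangulated categories. In {\em Triangulated categories}, London Math. Soc. Lecture Note Ser. 375, 2010.

\bibitem{LZ} Y.~Liu and W.~Zheng. Enhanced six operations and base change theorem for higher Artin stacks. arXiv:1211.5948.

\bibitem{HTT} J.~Lurie. {\em Higher topos theory}. Ann. of Math. Stud. 170, 2009.

\bibitem{Man} L.~Mann. A $p$-adic 6-functor formalism in rigid-analytic geometry. arXiv:2206.02022.

\bibitem{Nee} A.~Neeman. {\em Triangulated categories}. Ann. of Math. Stud. 148, 2001.

\bibitem{Sch} P.~Scholze. Six-functor formalisms. arXiv:2510.26269.

\bibitem{Ste} D.~Stevenson. Covariant model structures and simplicial localization. {\em North-West. Eur. J. Math.} 3, 2017.

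\bibitem{TV} B.~To\"en and G.~Vezzosi. Homotopical algebraic geometry II. Geometric stacks and applications. {\em Mem. Amer. Math. Soc.} 193(902), 2008.

\end{thebibliography}

\end{document}
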